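# Extensively chaotic intermittent chimeras for coupled rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two symmetrically coupled populations of $N$ identical rotators with inertia $m$ are proved to have chaotic chimeras that last forever. The result holds for any cross-coupling, for every phase lag in $(0,\pi/2)$ outside an explicit sequence, and for all $m\ge m_0$ and $N\ge N_0$. One population is synchronized and transversally stable. The order parameter of the other alternates between quiet phases and bursts, whose spacing can be prescribed. The topological entropy is of order $N/\sqrt m$, the largest order the model allows, and $N-2$ Lyapunov exponents are positive and of order $1/\sqrt m$. These states form a chaotic saddle.

---

In a chimera state, identical oscillators divide into a synchronized and a desynchronized group [1,2]. On rings of phase oscillators, chimeras are numerically found to be weakly chaotic transients [3]. Olmi, Martens, Thutupalli and Torcini found much stronger chaos in two globally coupled populations with inertia [4,5]. Their simulations show intermittent chaotic chimeras with finite life-times, $N-2$ positive Lyapunov exponents (LEs), and a negative plateau of LEs due to the synchronized population. They interpreted the spectrum through the theory of Ref. [6].

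Later analytical work on inertial rotators has dealt mainly with a few oscillators or clusters. Two clusters reduce to a pendulum [7], and three can move chaotically [8]. Chimeras of three rotators have been studied by simulation and bifurcation analysis [9]. Munyayev *et al.* [10] derived the transverse stability equations of rotating two-cluster states. They found numerically that both clusters can be unstable and that hyperchaos can follow. For first-order oscillators with designed couplings, Bick and Ashwin [11] proved a persistence theorem for weak chimeras, with positive LEs obtained numerically. I know of no proof that the model of Ref. [4] has chaos growing with $N$.

This paper gives such a proof, uniformly in $N$ and $m$, and recovers the count $N-2$. Near the separatrix of the two-cluster pendulum, each oscillator behaves as a kicked rotor with long free flights. This is an anti-integrable limit in the sense of Refs. [12], and the oscillators can hop between the clusters almost at will. The hops change the cluster sizes, which in turn control the pendulum energy. Steering a neutral variable by symbolic choices is an idea familiar from blenders [13].

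***Model and Methods.*** The model is

$$
m\ddot\theta_i^{(\sigma)}+\dot\theta_i^{(\sigma)}=\Omega+\sum_{\sigma'=1}^2\frac{K_{\sigma\sigma'}}{N}\sum_{j=1}^N\sin\big(\theta_j^{(\sigma')}-\theta_i^{(\sigma)}-\gamma\big),\tag{1}
$$

with $K_{11}=K_{22}=K>0$, $K_{12}=K_{21}=K_c\in\mathbb R$ and $0<\gamma<\pi/2$. Put

$$
\tau=\tan\gamma,\qquad \kappa=K_c/K,\qquad \nu=\sqrt{K\cos\gamma/m},\qquad \varepsilon=1/(m\nu).
$$

The only further assumption is

$$
\tau^2\ne(2n+1)^2(n^2+n-1),\qquad n=1,2,\dots\tag{2}
$$

References [4,5] use $K=0.3$ and $K_c=0.2$, and print $\gamma=\pi-0.02$. At that value full synchrony is unstable, contrary to what they report, because its transverse modes obey $m\ddot\xi+\dot\xi+(K+K_c)\cos\gamma\,\xi=0$. I therefore read it as $\gamma=\pi/2-0.02$. Then $\tau^2\approx2499$ lies between the consecutive excluded values $1539$ and $3509$, so (2) holds.

Brackets $\langle\cdot\rangle$ denote averages over an oscillator index, and $R=|\langle e^{i\theta_j^{(1)}}\rangle|$. I write $\|u\|=\max_i|u_i|$ and $\|u\|_2=\langle|u_i|^2\rangle^{1/2}$. Derivatives are measured in the operator norms induced by $\|\cdot\|$. In these norms the mean-field forces have derivatives bounded independently of $N$, so all Gronwall estimates below are uniform in $N$.

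Besides Oseledets' theorem, three standard facts are used [14]:

- Topological entropy is the supremum of the entropies of ergodic measures.
- Each such entropy is at most the sum of the positive LEs (Ruelle's inequality).
- The entropy of a flow is that of its return map divided by the mean return time (Abramov's formula).

***Intermittent Chaotic Chimeras.*** The main result is the following.

**Theorem.** *Assume (2). There are constants $C_*,L_0$, depending only on $\gamma$, with the following property. Given $L_0\le L<L'$ and $\eta>0$, there are $\delta\in(0,1)$, $m_0$ and $N_0$ such that, for all $m\ge m_0$ and $N\ge N_0$, Eq. (1) has a nonempty compact invariant set $\Lambda$ satisfying (a)–(d).*

*(a) Broken symmetry. On $\Lambda$ the second population is fully synchronized. Every oscillator of the first runs faster than it by at least $\frac14K\sin\gamma$.*

*(b) Intermittency. Each orbit has burst times $t_n$, $n\in\mathbb Z$, with $R(t_n)\ge1-\eta$. If $t_n$ is the burst nearest to $t$, then*
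$$R(t)\le\operatorname{sech}\big(\nu(t-t_n)\big)+\eta .$$
*The intervals $T_n=\nu(t_{n+1}-t_n)$ lie in $[L-2,L'+2]$. For every sequence $T_n^*\in[L,L']$ with $|T_{n+1}^*-T_n^*|\le\delta$, some orbit has $|T_n-T_n^*|\le\eta$ for all $n$.*

*(c) Extensive entropy.*
$$
\frac{\delta\ln(1/\delta)}{2(L'+2)}\,N\nu\le h_{\rm top}(\Lambda)\le4N\sqrt{2(K+|K_c|)/m}.
$$
*The lower bound holds for the entropy of an ergodic measure under which, almost surely, no two oscillators of the first population synchronize, even asymptotically.*

*(d) Lyapunov spectrum. For any ergodic measure on $\Lambda$, put $\lambda_\pm=\nu(\overline{\ln T}\pm C_*)/\overline T$, where bars denote averages over bursts. Then $\lambda_-\ge\nu/(L'+2)$, and the $4N$ LEs consist of:*

- *$N-2$ exponents in $[\lambda_-,\lambda_+]$;*
- *$N-2$ exponents not exceeding $-\lambda_-$;*
- *$2N-2$ exponents equal to $-1/(2m)+O(m^{-3/2})$, transverse to the synchrony of the second population;*
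- *six exponents of modulus at most $\eta\nu$.*

In the proof, $C_0$, $\rho$ and $L_0$ depend only on $\tau$. Once $L,L'$ are fixed, constants in $O(\cdot)$ may depend on $\tau,\kappa,L,L'$, but never on $N$, $\varepsilon$ or $\delta$. The number $\delta$ is taken small at the end. The thresholds $m_0,N_0$ are defined by

$$\varepsilon\le\delta^2,\qquad N\ge2/\delta .$$

***Averaging the Cross-Coupling.*** Remove $\Omega$ by a rotating frame and use $\nu t$ as time. Let $g(\phi)=\sin\phi-\tau\cos\phi$. When the second population is synchronized at phase $\chi$, the differences $\alpha_i=\theta_i^{(1)}-\chi$ obey

$$
\ddot\alpha_i+\varepsilon\dot\alpha_i=X_i(\alpha)+\kappa\big[g(-\alpha_i)-\langle g(\alpha_j)\rangle\big],\qquad X_i(\alpha)=\tau+\langle g(\alpha_j-\alpha_i)\rangle_j .\tag{3}
$$

In the region where all $\varepsilon\dot\alpha_i/\tau\in[1/8,8]$, set

$$
\varphi_i=\alpha_i+\kappa\Big[\frac{g(-\alpha_i)}{\dot\alpha_i^2}-\Big\langle\frac{g(\alpha_j)}{\dot\alpha_j^2}\Big\rangle\Big],\qquad
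\omega_i=\dot\alpha_i-\kappa\Big[\frac{g'(-\alpha_i)}{\dot\alpha_i}+\Big\langle\frac{g'(\alpha_j)}{\dot\alpha_j}\Big\rangle\Big].
$$

This change of variables is $O(\varepsilon)$-close to the identity in $C^1$. Since $g''=-g$ and $\ddot\alpha_i=O(1)$, differentiation gives, with remainders bounded in $C^1$,

$$
\dot\varphi_i=\omega_i+O(\varepsilon^3),\qquad\dot\omega_i=-\varepsilon\omega_i+X_i(\varphi)+O(\varepsilon^2).
$$

Use as coordinates the shape variables $\varphi_i-\langle\varphi\rangle$, $\omega_i-\langle\omega\rangle$, together with

$$\zeta=(Z,W)=\big(\varepsilon^{3/2}\langle\varphi\rangle,\ \varepsilon\langle\omega\rangle/\tau\big).$$

Because $\langle X_i\rangle=\tau(1-R^2)$,

$$
\dot W=\varepsilon(1-R^2-W)+O(\varepsilon^3).\tag{4}
$$

Also $\dot Z=O(\sqrt\varepsilon)$, and differentiating a remainder with respect to $\zeta$ costs at most a factor $O(\varepsilon^{-3/2})$. Hence, for $W\in[1/3,3]$ and bounded shape velocities, the vector field is $O(\sqrt\varepsilon)=O(\delta)$-close in $C^1$ to

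$$
\dot\zeta=0,\qquad\ddot\varphi_i=X_i(\varphi),\tag{5}
$$

where the second equation is taken modulo uniform translations and boosts.

***Two-Cluster Bursts.*** System (5) has solutions with fractions $(1\pm q)/2$ of the oscillators at phases $\psi_\pm$. As in Refs. [7,10], the difference $x=\psi_+-\psi_-$ obeys a pendulum equation,

$$
\ddot x=-\sin x-q\tau(1-\cos x).\tag{6}
$$

Over one revolution, the energy $E=\dot x^2/2-1-\cos x$ changes by exactly $-2\pi\tau q$.

For $q=0$ and $E>0$, let $x_E(t)$ be the increasing rotation with $x_E(0)=0$. Its period $T=T(E)$ has $T'<0$, and $T\sim\ln(1/E)$ as $E\to0$. The order parameter is $|\cos(x_E/2)|$. Comparison with the separatrix gives

$$
0\le\cos(x_E(t)/2)\le\operatorname{sech}t\qquad(|t|\le T/2).\tag{7}
$$

Thus bursts at multiples of $T$ are separated by long flights in an almost vanishing field.

Consider a *tracer*, an oscillator driven by these two clusters without acting on them. Its deviation $y$ from cluster $s=\pm1$ satisfies

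$$
\ddot y=f_s(t,y):=\cos(x_E/2)\,\big[g(-sx_E/2-y)-g(-sx_E/2)\big].
$$

On the separatrix, the linearization at $y=0$ is

$$
\ddot y+(\operatorname{sech}^2t-s\tau\operatorname{sech}t\tanh t)\,y=0.\tag{8}
$$

This is the zero-energy Schrödinger equation for the exactly solvable Scarf II potential [15].

**Lemma 1.** *Under (2), Eq. (8) has no nonzero solution bounded on $\mathbb R$.*

*Proof.* By time reversal, take $s=1$. With $\xi=\sinh t$ the equation becomes

$$(1+\xi^2)y''+\xi y'+\frac{1-\tau\xi}{1+\xi^2}\,y=0 .$$

It is Fuchsian. Its exponents are $0,0$ at infinity, $\frac14\pm\frac12\sqrt{5/4-i\tau}$ at $\xi=i$, and the complex conjugates of these at $\xi=-i$.

Up to a factor, exactly one solution is holomorphic at infinity, and all others grow logarithmically. A bounded solution is therefore a multiple of this one at both ends of the real axis. Closing the axis by a large upper or lower semicircle shows that it is an eigenvector of the monodromy at $i$ and at $-i$. Hence

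$$y=(\xi-i)^{p}(\xi+i)^{p'}P(\xi),$$

with local exponents $p,p'$ and a polynomial $P$ satisfying $p+p'+\deg P=0$.

Write $\sqrt{5/4+i\tau}=\mu_1+i\mu_2$ with $\mu_1>1$. Then $p+p'$ equals $\frac12\pm\mu_1$ or $\frac12\pm i\mu_2$. So $\mu_1=n+\frac12$ for an integer $n\ge1$, and $\tau^2=4\mu_1^2(\mu_1^2-\frac54)$ violates (2). ∎

To describe a burst, put $v=\dot y$ and $h=y-t\dot y$, so that $\dot v=f_s$ and $\dot h=-tf_s$. By (7), the right sides and their first two derivatives in $(h,v)$ are bounded by a constant times $(1+|t|)^3\operatorname{sech}t$, which is integrable.

Let $z=(y,\dot y)$ at $t=0$, and let $(h^\pm,v^\pm)$ be the values at $t=\pm T/2$. The maps $z\mapsto(h^\pm,v^\pm)$ fix the origin. They and their inverses have first and second derivatives bounded uniformly as $E\to0$.

By dominated convergence, $\partial v^+/\partial h^-$ at the origin tends to the final slope of the solution of (8) that tends to $1$ at $-\infty$. This slope is nonzero by Lemma 1.

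The inverse function theorem now gives $C_0\ge1$ and $0<\rho\le1/(8C_0)$ such that, for all small $E$,

$$(u,w)=\Gamma_{s,E}(z):=(v^+,v^-)$$

is a chart near $z=0$ onto the square $|u|,|w|\le2\rho$. In this chart $|z|\le C_0\max(|u|,|w|)$ and $h^\pm=A^\pm_{s,E}(u,w)$, where

$$
A^\pm(0,0)=0,\qquad|\partial_uA^\pm|,\,|\partial_wA^\pm|\le C_0,\qquad|\partial_uA^-|\ge1/C_0.
$$

At mid-flight the clusters are antipodal. A *hop* $d\in\{0,1,2,3\}$ means that, from then on, the tracer is referred to the cluster position $\pi d$ further ahead. Its new label is $s'=(-1)^ds$. At that instant the new deviation satisfies

$$y'=y-\pi d,\qquad\dot y'=\dot y+j,\qquad j=(s-s')\sqrt{E/2}.$$

Let $F_{s,d,E}$ map $z$ to the new deviation $z'$ at $t=T$. Matching positions and velocities at mid-flight shows that, within the charts, $z'=F_{s,d,E}(z)$ is equivalent to

$$
w'=u+j,\qquad Tu=D+A^-_{s',E}(u',w')-A^+_{s,E}(u,w),\tag{9}
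$$

where $D=\pi d-Tj/2$.

Set $C_*=\ln(16C_0)$. Choose $L_0$ so that $\ln(L_0-2)\ge C_*+1$, and so that $T(E)\ge L_0-1$ implies that the charts exist and

$$
T\ge100C_0,\qquad T\ge22/\rho,\qquad\sqrt{2E}\le\rho/4,\qquad T\sqrt{E/2}\le1/4 .
$$

Then $|D|\le10$, and $D=j=0$ when $d=0$. From now on $E$ ranges over the compact interval $\mathcal I=\{E: L-1\le T(E)\le L'+1\}$.

***The Return Map.*** Give the oscillators labels $s_i=\pm1$, defining two classes, and let $q=\langle s_i\rangle$. The section $\Sigma_s$ consists of the states which, for suitable lifts of the phases, have the form

$$
\varphi_i-\langle\varphi\rangle=y_i,\qquad\omega_i-\langle\omega\rangle=\tfrac12(s_i-q)\sqrt{2E+4}+p_i,
$$

where $z_i=(y_i,p_i)$ has zero mean over each class. Its coordinates are $(z,E,\zeta)$.

A hop vector $d\in\{0,1,2,3\}^N$ is *admissible* if it has at most $2\delta N$ nonzero entries. It determines the new labels $s'$, their mean $q'$, and the new lifts. Write $F_i=F_{s_i,d_i,E}$.

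**Lemma 2.** *Let $d$ be admissible and $|q|,|q'|\le\sqrt\delta$. On the part of $\Sigma_s$ where $E\in\mathcal I$, $W\in[1/2,2]$, $\|z\|\le1$ and $\|z\|_2\le2C_0\sqrt\delta$, the flow induces a smooth map into $\Sigma_{s'}$,*

$$
z_i'=F_i(z_i)+r_i,\qquad E'=E-2\pi\tau q+r_E,\qquad\zeta'=\zeta+r_\zeta .\tag{10}
$$

*Here $r_i=O(\delta+|q|)$, while $r_E,r_\zeta=O(\delta)$. All first derivatives of the remainders are $O(\sqrt\delta)$. The return time is $T(E)+O(\delta+|q|)$, and meanwhile $R=|\cos(x_E/2)|+O(\delta+|q|)$.*

*Proof.* Let $\psi_\pm$ be the exact two-cluster solution with imbalance $q$ that starts at $x=0$ with energy $E$. Let $\Theta_i$ be the tracer in its field with initial deviation $z_i$ from $\psi_{s_i}$. On a bounded time interval,

$$
\Theta_i-\psi_{s_i}=\ell_{s_i}(t)z_i+O(|z_i|^2),\tag{11}
$$

where the linear form $\ell_\pm$ depends on the class but not on $i$. The same holds for velocities.

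Since the $z_i$ have zero class means, these deviations have class means $O(\delta)$. Their mean square is also $O(\delta)$. Taylor's formula gives

$$
\langle g(\Theta_j-\theta)\rangle-\sum_\pm\frac{1\pm q}2\,g(\psi_\pm-\theta)=O(\delta),\tag{12}
$$

and likewise for the $\theta$-derivative. So $\Theta$ solves (5) with residual $O(\delta)$.

Next take a variation of $(z,E)$ of norm one that preserves the zero class means, and denote it by $\partial$. Then

$$\partial\Theta_j=\partial\psi_{s_j}+\ell_{s_j}\partial z_j+O(|z_j|).$$

In $\langle g'(\Theta_j-\theta)\,\partial\Theta_j\rangle$, replacing $g'(\Theta_j-\theta)$ by $g'(\psi_{s_j}-\theta)$ costs $O(\langle|z_j|\rangle)=O(\sqrt\delta)$. After this replacement the terms $\ell_{s_j}\partial z_j$ sum to zero. The residual therefore has derivative $O(\sqrt\delta)$.

Apply Gronwall's inequality to the equations and to their variational equations, including the $O(\delta)$ correction to (5). The true shape variables differ from those of $\Theta$ by $O(\delta)$, and their derivatives with respect to $(z,E,\zeta)$ differ by $O(\sqrt\delta)$. The increment of $\zeta$ obeys the same bounds. Changing lifts adds only a constant $O(\varepsilon^{3/2})$ to $Z$.

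Now take means over the new classes, with the new lifts. Only a fraction $2\delta$ of the terms has changed, and each class has at least $N/4$ members. By (11), these means and their velocities agree with the two-cluster values up to $O(\delta)$, and their derivatives agree up to $O(\sqrt\delta)$.

The difference of the means crosses $2\pi$ with speed greater than $1$. The implicit function theorem gives the return time, with the same error bounds, and (6) gives the formula for $E'$. Finally, replacing $q$ by $0$ in the tracer map changes it by $O(|q|)$ in $C^1$. The estimate of $R$ follows from (11). ∎

It is convenient to drop the constraint on the class means for the moment. Let $\Pi z$ be $z$ with its class means subtracted. Define the *extended map* by (10), with the remainders evaluated at $(\Pi z,E,\zeta)$. It equals the true map when the class means vanish.

Use the charts $(u_i,w_i)=\Gamma_{s_i,E}(z_i)$, and let

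$$U=\{u\in\mathbb R^N:\ \|u\|\le\rho,\ \|u\|_2\le\sqrt\delta\}.$$

This set is compact and convex. If $u,w\in U$, Lemma 2 applies to $\Pi z$.

For $u',w'\in U$, apply (9) to $\Gamma_{s_i',E}\big(\Gamma_{s_i',E'}^{-1}(u_i',w_i')-r_i\big)$. This expression differs from $(u_i',w_i')$ by $O(\delta+|q|)$, and the difference has derivatives $O(\sqrt\delta)$. A step of the extended map is therefore equivalent to the equations for $E',\zeta'$ in (10) together with

$$
\begin{aligned}
w_i'&=u_i+j_i+e_i,\\
Tu_i&=D_i+A^-_{s_i',E}(u_i',w_i')-A^+_{s_i,E}(u_i,w_i)+\tilde e_i .
\end{aligned}\tag{13}
$$

The functions $e_i,\tilde e_i$ of $(u,w,E,\zeta,u',w')$ are $O(\delta+|q|)$, with derivatives $O(\sqrt\delta)$.

For a tangent vector, or for the difference of two steps with the same $s,d$, put

$$a=\|\Delta u\|,\qquad b=\|\Delta w\|,\qquad c=\max(H|\Delta E|,|\Delta\zeta|).$$

Choose the constant $H\ge1$ so large that the $E$-dependence of $j,T,D,A^\pm$ contributes at most $c/10$ to each line of (13). With $S=a+b+c+a'+b'$ and some $\vartheta=O(\sqrt\delta)$, Eqs. (10) and (13) give

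$$
\begin{aligned}
|b'-a|&\le c/10+\vartheta S,\qquad|c'-c|\le\vartheta S,\\
Ta&\le C_0(a+b+a'+b')+c/10+\vartheta S,\\
a'&\le C_0\big[Ta+C_0(a+b+b')+c/10+\vartheta S\big].
\end{aligned}\tag{14}
$$

The last line uses $|\partial_uA^-|\ge1/C_0$.

**Lemma 3.** *For small $\delta$ the following hold.*

*(i) If $b,c\le a$, then $Ta/(8C_0)\le a'\le8C_0Ta$. Moreover $b',c'\le a'/5$ and $c'\le c+\frac32\vartheta a'$.*

*(ii) If $a',c'\le b'$, then $b\ge Tb'/(8C_0)$ and $a,c\le b/5$.*

*Proof.* In case (i), the first line of (14) gives $b',c'\le2a+2\vartheta a'$. The second then gives $Ta\le5C_0a+2C_0a'$, and the third gives the upper bound on $a'$. Since $T\ge100C_0$, we obtain $a'\ge Ta/(8C_0)\ge12a$. It follows that $b',c'\le a'/5$ and $S\le\frac32a'$.

In case (ii), the first line gives $a,c\le2b'+2\vartheta b$ and $a\ge b'/2-2\vartheta b$. The second then gives $Tb'/2\le5C_0b'+3C_0b$, from which the claims follow. ∎

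Call a *chain* a bi-infinite orbit of the extended map with admissible hops and with $u,w\in U$, $E\in\mathcal I$, $W\in[1/2,2]$ and $|q|\le\sqrt\delta$ at every step.

**Lemma 4.** *The class means vanish along every chain, so chains are true orbits. Along a chain, the linearized dynamics of the class means has two uniformly expanding and two uniformly contracting directions, with rates at least $12$ per step.*

*Proof.* Let $\bar z=(\bar z_+,\bar z_-)$ be the class means. The true image of $\Pi z$ has zero class means. Hence $\bar z'_\pm$ is the mean of $F_i(z_i)-F_i(z_i-\bar z_{s_i})$ over the new class $\pm$.

Since $\langle|z_i|\rangle=O(\sqrt\delta)$ and few oscillators hop,

$$
\bar z'=\big[DF_{+,0,E}(0)\oplus DF_{-,0,E}(0)+O(\sqrt\delta)\big]\bar z .
$$

In the linearized charts at the origin, this relation satisfies (14) with $c=c'=0$, after enlarging $\vartheta$ by a constant factor. By Lemma 3, a nonzero $\bar z$ grows exponentially forward in time if $a\ge b$, and backward if $b\ge a$. Boundedness forces $\bar z=0$.

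The derivative of the relation at $\bar z=0$ has the same form. Its expanding and contracting cones each contain a two-dimensional subspace, which proves the last statement. ∎

***Construction of the Chimeras.*** Prescribe a sequence $T_n^*$ as in (b), and define $E_n^*$ by $T(E_n^*)=T_n^*$. Also prescribe arbitrary vectors $\beta(n)\in\{0,1\}^N$, each with at most $k=\lfloor\delta N\rfloor$ ones.

**Lemma 5.** *There is a chain with $|E_n-E_n^*|=O(\sqrt\delta)$ and $\lfloor d_i(n)/2\rfloor=\beta_i(n)$ for all $i,n$.*

*Proof.* Take $d_i=2\beta_i+\iota_i$, where $\iota\in\{0,1\}^N$ has at most $k$ ones. The term $2\beta_i$ is a full phase slip, which preserves the label. The term $\iota_i$ changes the label and will serve as a control. We keep $|q|\le(M+1)\delta$, with a constant $M$ fixed below.

Call a *disc* a graph $u\mapsto(w,E,\zeta)$ over $U$, with $w\in U$, $E\in\mathcal I$ and $W\in[1/2,2]$, whose differences satisfy $b\le a$ and $c\le2\vartheta a$. On a disc, $E$ varies by $O(\sqrt\delta)$.

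*The image of a disc contains a disc, provided $E'$ stays in $\mathcal I$.* Fix $u'\in U$. For $(u,w')\in U\times U$, let $\hat u$ be the right side of the second line of (13), evaluated on the disc and divided by $T$. Then

$$
\|\hat u\|\le\frac{11}{T}\le\frac\rho2,\qquad
\|\hat u\|_2\le\frac{10\sqrt{2\delta}+4C_0\sqrt\delta+O(\delta+|q|)}{T}\le\frac{\sqrt\delta}2 .
$$

Also $\|j\|\le\rho/4$ and $\|j\|_2\le\sqrt\delta/4$. Thus $(u,w')\mapsto(\hat u,\hat u+j+e)$ maps $U\times U$ into itself. Its Lipschitz constant is at most $3C_0/T+O(\sqrt\delta)<1$.

The fixed point solves (13). So the image contains a graph over all of $U$, and Lemma 3(i) gives the required slopes.

The interval $[1/2,2]$ for $W$ is preserved. Indeed, (7) and Lemma 2 give $\int R^2dt\le3$ over a step. By (4), $W$ then changes by $O(\varepsilon)$ per step, increases if $W\le0.6$, and decreases if $W\ge1.9$.

*Control of the energy.* The error $G_n=E_n-E_n^*$ obeys

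$$
|G_{n+1}-G_n+2\pi\tau q_n|\le C_1\delta .
$$

By Lemma 2, $C_1$ is independent of $M$ as long as $(M+1)\delta\le\sqrt\delta$. Fix an integer $M$ with $2\pi\tau(M-1)>C_1$.

Start at time $n_0$ from the flat disc $w=0$, $E=E_{n_0}^*$, $\zeta=(0,1)$, with $|q|\le1/N$. At each step, read $G_n$ at the point $u=0$ of the current disc. Aim $q$ at $M\delta$ if the reading is nonnegative, and at $-M\delta$ otherwise.

Changing one label changes $q$ by $2/N\le\delta$, and $2k/N\ge\delta$. We can therefore choose $\iota$ to move $q$ by at least $\delta$ towards its aim, or to bring it within $\delta$ of that aim, while keeping $|q|\le(M+1)\delta$.

Consider any orbit through the successive discs. Its value of $G_n$ differs from the reading by at most $C_2\sqrt\delta$. During a run of steps with $G_n>C_2\sqrt\delta$, the aim is positive. After at most $2M+2$ such steps we have $q\ge(M-1)\delta$, and $G_n$ decreases for the rest of the run. The argument for negative $G_n$ is symmetric. Hence

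$$|G_n|\le C_2\sqrt\delta+O(M^2\delta).$$

For small $\delta$ this keeps $E_n$ in $\mathcal I$, which closes the induction.

The nested compact preimages of the discs contain an orbit defined for all $n\ge n_0$. Let $n_0\to-\infty$, taking $\langle\varphi\rangle$ modulo $2\pi$. There are finitely many labels and hops, so a diagonal subsequence converges to the required chain. ∎

Let $\Lambda_0$ be the compact set of section points lying on chains. At these points $R=1-O(\delta)$, and the signs of $\omega_i-\langle\omega\rangle$ determine the labels.

By Lemma 2, an orbit can meet $\Lambda_0$ only near the ends of a step, where its crossing of the section is transversal and unique. A step is therefore the first return to $\Lambda_0$. Moreover, (13) gives

$$
|Tu_i-\pi d_i|\le1,\tag{15}
$$

so the hops are continuous functions on $\Lambda_0$.

To recover Eq. (1), solve $\ddot\chi+\varepsilon\dot\chi=-\tau+\kappa\langle g(\alpha_j)\rangle$. Along each orbit through $\Lambda_0$ there is a unique bounded $\dot\chi$, depending continuously on the orbit, and the phase $\chi$ is free. These solutions form the compact invariant set $\Lambda$.

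On $\Lambda$ we have $\dot\alpha_i=\tau W/\varepsilon+O(1)\ge\tau/(4\varepsilon)$. Since $\nu\tau/\varepsilon=K\sin\gamma$, this proves (a). Statement (b) follows from (7) and Lemmas 2 and 5.

For (c), consider the chains on which every $\beta(n)$ has exactly $k$ ones. By Lemma 5 and (15), they form a compact invariant set that factors onto the full shift on $\binom Nk$ symbols. Lift the uniform Bernoulli measure and take an ergodic component projecting onto it. Its entropy per return is at least

$$\ln\binom Nk\ge k\ln\frac Nk\ge\frac{\delta N}2\ln\frac1\delta .$$

Abramov's formula and an ergodic lift to $\Lambda$ give the lower bound.

Under this measure, every pair $i\ne j$ has $\beta_i\ne\beta_j$ at a positive fraction of the bursts. By (15), the two oscillators are then a fixed distance apart in phase space. They cannot synchronize.

For the upper bound, let $\omega_0^2=2(K+|K_c|)/m$. Under the linearization of (1), the norm $\max(\omega_0\|\Delta\theta\|,\|\Delta\dot\theta\|)$ grows at rate at most $\omega_0$. Ruelle's inequality gives $h_{\rm top}\le4N\omega_0$ on any compact invariant set. This proves (c).

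***The Lyapunov Spectrum.*** The derivative of the extended map is invertible, by (10), and acts on $\mathbb R^{2N+3}$. By Lemma 3, it maps the cone $\mathcal C^u=\{b,c\le a\}$ strictly into itself. Its inverse does the same for $\mathcal C^s=\{a,c\le b\}$.

Along a chain, push the subspace $\{b=c=0\}$ forward from time $-n$, and pull the subspace $\{a=0\}$ back from time $n$. Subsequential limits give two subspaces. One has dimension $N$ and stays in $\mathcal C^u$. The other has dimension $N+3$, and its nonzero vectors never enter $\mathcal C^u$. The same construction applies to $\mathcal C^s$.

The two subspaces of dimension $N+3$ intersect in dimension at least three. Nonzero vectors in the intersection have $c>\max(a,b)$ at all times, so (14) gives $c'/c=1+O(\sqrt\delta)$.

The three resulting subspaces have distinct growth rates and hence span $\mathbb R^{2N+3}$. Per return, the extended map therefore has:

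- $N$ exponents within $C_*$ of $\overline{\ln T}$;
- $N$ exponents not exceeding $-\overline{\ln T}+C_*$;
- three exponents of size $O(\sqrt\delta)$.

The tangent space of the true section is an invariant subspace. The spectrum is the union of the spectra on this subspace and on the quotient. By Lemma 4, the quotient accounts for two exponents of the first group and two of the second. This leaves $N-2$ in each.

Multiplication by $\nu/\overline T$ converts these to LEs of Eq. (1). The flow direction adds the exponent $0$, and $(\chi,\dot\chi)$ add $0$ and $-1/m=-\varepsilon\nu$. With the three small exponents above, these make the six in (d).

It remains to perturb the synchronized population. Each of its $N-1$ zero-mean modes obeys

$$
\ddot\xi+\varepsilon\dot\xi+(1+B)\xi=0,\qquad B=\kappa\langle g'(\alpha_j)\rangle .
$$

Set $P=\kappa\langle g'(\alpha_j)/\dot\alpha_j^2\rangle=O(\varepsilon^2)$ and $Q=\kappa\langle g''(\alpha_j)/\dot\alpha_j\rangle=O(\varepsilon)$. Then $\dot P=Q+O(\varepsilon^3)$ and $\dot Q=-B+O(\varepsilon^2)$. The variables

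$$Y=(1-P)\xi,\qquad V=(1+P)\dot\xi-Q\xi$$

satisfy $\dot Y=V$ and $\dot V=-Y-\varepsilon V$, up to linear terms with coefficients $O(\varepsilon^2)$.

The positive form $Y^2+\varepsilon YV+V^2$ therefore has logarithmic derivative $-\varepsilon+O(\varepsilon^2)$ at all times. Both exponents of each mode equal $-\varepsilon/2+O(\varepsilon^2)$, which is $-1/(2m)+O(m^{-3/2})$ in the original time. This proves (d) and completes the proof of the Theorem. ∎

***Conclusions.*** The model of Ref. [4] has chaotic chimeras of infinite life-time at finite size and inertia. Their entropy has the optimal order $N/\sqrt m$. Their bursts have amplitude close to one for every $N\ge N_0$, so the irregularity of $R$ is not a finite-size fluctuation. For $K_c=0$, the proof also gives extensive chaos in a single population of identical rotators.

The spectrum has the two large groups observed in Ref. [4]: $N-2$ strongly positive exponents and a negative plateau from the synchronized population. Here the count has a simple origin. Each oscillator contributes one unstable direction, and the two class means are removed. The positive band has relative width $O(1/\ln L)$.

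The theorem does not settle the behavior of typical initial conditions. The set $\Lambda$ is a saddle, and the life-time laws $N^{1.6}$ and $m^{2.5}$ measured in Ref. [4] remain unproved. The thresholds are not computed, so nothing is asserted at $m=10$. The signs of three small LEs are undetermined.

The states also differ from the simulated ones in two respects. Their quiet phases have $R\approx0$, whereas the laminar phases of Ref. [4] have $R\approx1$. At any instant, most oscillators of the chaotic population lie near one of two clusters, although no two of them need synchronize. Whether the simulated transients pass near $\Lambda$ is open.
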